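\documentclass[12pt]{amsart}
\usepackage{mathtools}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title[The distance from a flow to a minimal hypersurface]
{A short proof of the Colding--Minicozzi distance inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi proved that the $n$-th root of the distance to a minimal hypersurface in $\RR^{n+1}$ is a viscosity supersolution of the heat equation along any disjoint mean curvature flow. We derive this from the second derivative test applied to pairs of geodesics, one in each hypersurface, that run at different speeds. The argument does not use the hessian of the distance function and treats smooth and non-smooth points alike. It also gives their refinement with a curvature term and their estimate for two flows.
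\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma^n \subset \RR^{n+1}$ is a smooth, properly immersed hypersurface without boundary, and
\begin{align}
	d(x) = \min_{y \in \Sigma} |x-y| \, .
\end{align}
We restrict $d$ to a smooth mean curvature flow (MCF) of hypersurfaces $\Gamma_t$, which need not be complete or embedded. The gradient and Laplacian of $\Gamma_t$ are written $\nabla$ and $\Delta$, and $\Box = \partial_t - \Delta$. The purpose of this note is to give a simple proof of the main theorem of Colding and Minicozzi in \cite{CM}, together with the sharper inequality behind it:

\begin{Thm}	\label{t:main}
\cite{CM} If $\Sigma$ is minimal and $\Gamma_t$ is a MCF disjoint from $\Sigma$, then in the viscosity sense
\begin{align}	\label{e:main}
	\Box \, d^{\frac{1}{n}} \geq 0 \qquad \text{and} \qquad - d \, \Box \, d \leq \frac{n-1}{n} \, |\nabla d|^4 \, .
\end{align}
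\end{Thm}

\vskip1mm
In particular, $d^{1/n}$ is superharmonic on every minimal hypersurface that misses $\Sigma$. A local Harnack inequality and the half-space theorem of Hoffman and Meeks, \cite{HM}, are deduced from Theorem \ref{t:main} in \cite{CM}.

The whole proof of Theorem \ref{t:main} is in Section \ref{s:main}. Small changes to it give two more results of \cite{CM}. The first keeps track of the second fundamental form $A$ of $\Sigma$. Let $\cA(x)$ be the supremum of $|A|$ over the points of $\Sigma$ closest to $x$.

\begin{Thm}	\label{t:curv}
\cite{CM} With the hypotheses of Theorem \ref{t:main}, in the viscosity sense\footnote{The statement in \cite{CM} has an unspecified $\kappa(n) > 0$ in place of $\frac{1}{12n}$.}
\begin{align}
	- d \, \Box \, d \leq \frac{2n-1}{2n} \, |\nabla d|^4 - \frac{1}{12\, n} \, \cA^2 \, d^2 \, .
\end{align}
\end{Thm}

\vskip1mm
The second lets $\Sigma$ move as well, with $d(\cdot, t)$ the distance to $\Sigma_t$.

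\begin{Thm}	\label{t:two}
\cite{CM} If $\Gamma_t$ and $\Sigma_t$ are disjoint MCFs and every $\Sigma_t$ is proper, then $- d \, \Box \, d \leq |\nabla d|^4$ and $\Box \log d \geq 0$ in the viscosity sense.\footnote{The statement in \cite{CM} omits the factor $d$ in the first inequality. The scale invariant form given here is the one proved there.}
\end{Thm}

\vskip1mm
It is observed in \cite{CM} that the exponent $\frac1n$ is optimal for $n=1$. The catenoid shows that it is optimal in all other dimensions too:

\begin{Pro}	\label{p:sharp}
Let $n \geq 2$ and let $\Sigma$ be the catenoid. There is a static flat annulus $\Gamma$, disjoint from $\Sigma$, on which $d^a$ is not a supersolution for any $a > \frac1n$.
\end{Pro}

\vskip1mm
The proof of Theorem \ref{t:main} in \cite{CM} has four steps. The eigenvalues of the Euclidean hessian of $d$ are expressed through the principal curvatures of $\Sigma$ where $d$ is smooth; a Lagrange multiplier problem eliminates $n-1$ of these curvatures; a second optimization eliminates the last one; and the non-smooth points are reached by translating $\Sigma$ and taking a limit, following Calabi, \cite{Ca}. For earlier differential inequalities for functions of $d$, see for instance \cite{BJP,HL}.

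We need none of these steps. We move a point of $\Gamma_t$ and a closest point of $\Sigma$ along geodesics in matching orthonormal directions, the first with speed one and the second with speed $\lambda$. Summed over the directions, the curvature of $\Sigma$ enters only through $\lambda^2 \tr A$. When $\Sigma$ is minimal this vanishes for every $\lambda$, and what is left is a quadratic polynomial in $\lambda$ whose minimum gives \eqref{e:main}.

Varying both ends of a segment is a classical idea, and Lemma \ref{l:var} below is a form of the second variation of length. It goes back at least to Frankel, \cite{F}, and it underlies the two-point maximum principle, \cite{A,Br}. Two-point methods are mentioned in \cite{CM} as an alternative that gives less information; compare the estimate of Bamler and Kleiner, \cite{BK}, for the separation between two sheets of a flow. Neel, \cite{N}, couples Brownian motions on two minimal surfaces in $\RR^3$ through isometries of their tangent planes. He dominates the distance by a time-changed two-dimensional Bessel process, which is the analog of the inequality for $\log d$. Variation fields of non-constant length are standard in comparison geometry, \cite{HK}, and are applied to the distance from a minimal hypersurface by Naff and Zhu in \cite[Section 6]{NZ}. A related barrier, for the hyperbolic distance between minimal graphs, appears in the recent preprint \cite{G}. What we add is the observation that an isometry of the tangent planes followed by a single dilation already gives the sharp inequality.

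\section{The distance along pairs of geodesics}	\label{s:main}

Let $\bH$ be the mean curvature vector of $\Gamma_t$. Time derivatives are taken along the flow lines $p'(t) = \bH$. A $C^2$ function $\phi$ on the flow \emph{touches $u$ from below} at $(p,t_0)$ if $\phi \leq u$ in a backward space-time neighborhood of $(p,t_0)$, with equality at $(p,t_0)$. Each of the inequalities above holds \emph{in the viscosity sense} if every function that touches from below satisfies it at the point of contact.

Suppose that $\Gamma_t$ is disjoint from $\Sigma$ and that $\phi$ touches $d$ from below at $(p,t_0)$. Since $\Sigma$ is proper, there is a point $q \in \Sigma$ closest to $p$. Fix any such point and any sheet of $\Sigma$ through it, and set
\begin{align}
	r = |p-q| = \phi(p,t_0) > 0 \, , \qquad \nu = \frac{p-q}{r} \, .
\end{align}
Then $T_q \Sigma = \nu^{\perp}$. Let $\pi$ be the orthogonal projection onto $\nu^{\perp}$. We choose the sign of $A$ so that $A(v,v) = \langle \sigma''(0) , \nu \rangle$ when $\sigma$ is the geodesic of $\Sigma$ that leaves $q$ with velocity $v$.

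\begin{Lem}	\label{l:var}
Let $e_1, \dots, e_n$ be an orthonormal basis of $T_p \Gamma_{t_0}$ and let $v_1, \dots, v_n \in T_q \Sigma$ be arbitrary. At $(p,t_0)$, we have $\langle \nabla \phi , e_i \rangle = \langle e_i , \nu \rangle$ and
\begin{align}	\label{e:var}
	- \phi \, \Box \, \phi \leq \sum_{i=1}^n |\pi e_i - v_i|^2 - r \, \sum_{i=1}^n A(v_i,v_i) \, .
\end{align}
\end{Lem}

\begin{proof}
Let $\gamma_i$ be the geodesic of $\Gamma_{t_0}$ leaving $p$ with velocity $e_i$, let $\sigma_i$ be the geodesic of $\Sigma$ leaving $q$ with velocity $v_i$, and set $w_i = \gamma_i - \sigma_i$. Since $\sigma_i(s) \in \Sigma$, we have for small $|s|$ that
\begin{align*}
	\phi (\gamma_i(s), t_0) \leq d(\gamma_i(s)) \leq |w_i(s)| \, ,
\end{align*}
with equality at $s=0$, where $w_i = r\, \nu$. Comparing first and second derivatives of the two outer functions at $s=0$ gives
\begin{align*}
	\langle \nabla \phi , e_i \rangle &= \langle w_i' , \nu \rangle = \langle e_i , \nu \rangle \, , \\
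	\Hess_{\phi} (e_i,e_i) &\leq \frac{|\pi w_i'|^2}{r} + \langle w_i'' , \nu \rangle
	= \frac{|\pi e_i - v_i|^2}{r} + \langle \gamma_i'' , \nu \rangle - A(v_i,v_i) \, .
\end{align*}
Since $\sum_i \gamma_i''(0) = \bH$, summing over $i$ gives
\begin{align}	\label{e:space}
	\Delta \phi \leq \langle \bH , \nu \rangle + \frac{1}{r} \, \sum_{i=1}^n |\pi e_i - v_i|^2 - \sum_{i=1}^n A(v_i,v_i) \, .
\end{align}
On the flow line through $p$, we have $\phi(p(t),t) \leq |p(t) - q|$ for $t \leq t_0$, with equality at $t_0$. Hence
\begin{align}	\label{e:time}
	\partial_t \phi \geq \langle \bH , \nu \rangle \, .
\end{align}
Subtract \eqref{e:time} from \eqref{e:space} and multiply by $r = \phi(p,t_0)$.
\end{proof}

\subsection{Choosing the speed}

The hyperplanes $T_p \Gamma_{t_0}$ and $T_q \Sigma$ share a subspace of dimension $n-1$. They therefore have orthonormal bases $e_i$ and $f_i$, respectively, with
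\begin{align}	\label{e:frames}
	e_i = f_i \ \text{ for } i < n \, , \qquad \pi e_n = c \, f_n \ \text{ for some } c \in [0,1] \, .
\end{align}
The first claim of Lemma \ref{l:var} gives $|\nabla \phi|^2 = \langle e_n , \nu \rangle^2 = 1-c^2$, so
\begin{align}	\label{e:grad}
	0 \leq 1-c \leq |\nabla \phi|^2 \leq 1 \, .
\end{align}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $v_i = \lambda \, f_i$ with $\lambda = 1 - \frac{1-c}{n}$. By minimality, $\sum_i A(v_i,v_i) = \lambda^2 \tr A = 0$. By \eqref{e:frames},
\begin{align}	\label{e:quad}
	\sum_{i=1}^n |\pi e_i - \lambda \, f_i|^2 = (n-1) \, (1-\lambda)^2 + (c-\lambda)^2 = \frac{n-1}{n} \, (1-c)^2 \, .
\end{align}
Thus \eqref{e:var} and \eqref{e:grad} give
\begin{align}	\label{e:done}
	- \phi \, \Box \, \phi \leq \frac{n-1}{n} \, |\nabla \phi|^4 \leq \frac{n-1}{n} \, |\nabla \phi|^2 \, .
\end{align}
This proves the second inequality in \eqref{e:main}. If $\psi$ touches $d^{1/n}$ from below, then $\psi$ is positive near the point of contact and $\phi = \psi^n$ touches $d$ from below. At that point, the chain rule and \eqref{e:done} give
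\begin{equation*}
	\Box \, \psi = \frac{1}{n} \, \phi^{\frac{1}{n} - 2} \left( \phi \, \Box \, \phi + \frac{n-1}{n} \, |\nabla \phi|^2 \right) \geq 0 \, . \qedhere
\end{equation*}
\end{proof}

\section{The curvature term}

We keep the notation of Section \ref{s:main}. To gain a multiple of $|A|^2$, we perturb the velocities $\lambda \, f_i$ by the shape operator.

\begin{proof}[Proof of Theorem \ref{t:curv}]
If $n=1$, then $A=0$ and the claim follows from Theorem \ref{t:main}. Assume that $n \geq 2$, so that $\lambda = 1 - \frac{1-c}{n} \geq \frac12$.

Let $B$ be the symmetric endomorphism of $T_q \Sigma$ with $\langle B v , v \rangle = r \, A(v,v)$. Since $q$ minimizes $|p - \cdot|^2$ on $\Sigma$, the second derivative test gives $|v|^2 - \langle Bv , v \rangle \geq 0$. The eigenvalues of $B$ are thus at most $1$. They sum to zero, so each is at least $-(n-1)$, and $\tr B^3 \geq -(n-1) \, |B|^2$.

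Take $v_i = \lambda \, f_i + \epsilon \, B f_i$ with $\epsilon > 0$. Since $\tr B = 0$,
\begin{align*}
	r \, \sum_{i=1}^n A(v_i,v_i) = 2 \, \lambda \, \epsilon \, |B|^2 + \epsilon^2 \tr B^3 \geq \left( \epsilon - (n-1) \, \epsilon^2 \right) |B|^2 \, .
\end{align*}
The inequality $|\xi - \eta|^2 \leq \frac{2n-1}{2n-2} \, |\xi|^2 + (2n-1) \, |\eta|^2$ and \eqref{e:quad} give
\begin{align*}
	\sum_{i=1}^n |\pi e_i - v_i|^2 \leq \frac{2n-1}{2n} \, (1-c)^2 + (2n-1) \, \epsilon^2 \, |B|^2 \, .
\end{align*}
For $\epsilon = \frac{1}{6n}$ we have $\epsilon - (3n-2) \, \epsilon^2 \geq \frac{1}{12n}$, so \eqref{e:var} and \eqref{e:grad} yield
\begin{align*}
	- \phi \, \Box \, \phi \leq \frac{2n-1}{2n} \, |\nabla \phi|^4 - \frac{1}{12\, n} \, |A|^2(q) \, \phi^2 \, .
\end{align*}
The closest point $q$ was arbitrary, so $|A|(q)$ may be replaced by $\cA(p)$.
\end{proof}

\section{When both hypersurfaces move}

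If $\Sigma$ flows too, its mean curvature has to cancel against its velocity, and the speed $\lambda$ is no longer at our disposal. This is why the argument gives a logarithm instead of a power.

\begin{proof}[Proof of Theorem \ref{t:two}]
Let $\phi$ touch $d$ from below at $(p,t_0)$, and use the notation of Section \ref{s:main} with $\Sigma = \Sigma_{t_0}$. The proofs of \eqref{e:space} and \eqref{e:grad} involve only the time $t_0$, so both still hold. If $q(t) \in \Sigma_t$ is the flow line through $q$, then $\phi(p(t),t) \leq |p(t) - q(t)|$ for $t \leq t_0$, with equality at $t_0$. Since $\langle q'(t_0) , \nu \rangle = \tr A$, the inequality \eqref{e:time} is replaced by
\begin{align*}
	\partial_t \phi \geq \langle \bH , \nu \rangle - \tr A \, .
\end{align*}
Subtract this from \eqref{e:space} with $v_i = f_i$. All curvature terms cancel, leaving
\begin{align*}
	- \phi \, \Box \, \phi \leq (1-c)^2 \leq |\nabla \phi|^4 \leq |\nabla \phi|^2 \, .
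\end{align*}
This proves the first claim. If $\psi$ touches $\log d$ from below, apply it to $\phi = e^{\psi}$ to get $\Box \, \psi = \phi^{-2} \left( \phi \, \Box \, \phi + |\nabla \phi|^2 \right) \geq 0$.
\end{proof}

\section{The distance to a catenoid}

For $n \geq 2$, the catenoid is $\Sigma = \{ (y,z) \in \RR^n \times \RR \, : \, |y| = h(z) \}$, where $h$ is the maximal solution of $h'' = (n-1) \, h^{2n-3}$ with $h(0) = 1$ and $h'(0) = 0$. Note that $1 + (h')^2 = h^{2n-2}$ and $h \geq 1$.

\begin{proof}[Proof of Proposition \ref{p:sharp}]
Up to sign, the last component of the unit normal of $\Sigma$ is $g = h' / \sqrt{1+(h')^2}$. Since $g(0) = 0$ and $g' = (n-1) \, h^{-n}$, we have $|g(z)| \leq (n-1) \, |z|$. Set
\begin{align*}
	\Gamma = \left\{ x \in \RR^n \times \{ 0 \} \, : \, 1 < |x| < \tfrac{n}{n-1} \right\} \, .
\end{align*}
If $x \in \Gamma$, then $d(x) \leq |x| - 1 < \frac{1}{n-1}$. The segment from $x$ to a closest point $(y,z) \in \Sigma$ is normal to $\Sigma$, so
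\begin{align*}
	|z| = d(x) \, |g(z)| \leq (n-1) \, d(x) \, |z| \, .
\end{align*}
This forces $z=0$. Therefore $d = |x| - 1$ on $\Gamma$, and
\begin{align*}
	\Delta \, d^a = a \, d^{a-2} \left( a - 1 + (n-1) \, \frac{|x|-1}{|x|} \right) \, .
\end{align*}
The term in parentheses tends to $a - \frac1n$ as $|x| \to \frac{n}{n-1}$. For $a > \frac1n$, it follows that $\Box \, d^a = - \Delta \, d^a < 0$ near the outer edge of $\Gamma$.
\end{proof}

\end{document}
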